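\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hpq}{\mathbb{H}^{p,q-1}}
\newcommand{\hhat}{\hat{\mathbb{H}}}
\newcommand{\bg}{\partial_\infty\Gamma}
\newcommand{\gb}{\overline{\Gamma}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
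\newcommand{\fin}{\hfill$\diamond$}

\begin{document}

\title[Counting for simple roots and discontinuous groups]{Counting problems for simple root lengths and for discontinuous groups of pseudo-Riemannian hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense Anosov subgroup of a real semisimple group. We prove a purely exponential orbital counting theorem and a prime orbit theorem for the length given by any Anosov simple root, with no hypothesis on the other roots. The same holds for a cone of lengths with non-empty interior. We apply this to groups acting properly on the pseudo-Riemannian hyperbolic space $\hpq$. We obtain a prime geodesic theorem for space-like geodesics and, above an entropy threshold, an asymptotic for the orbital counting function of Kassel--Kobayashi, integrated over the basepoint. Both apply to all compact quotients with Zariski dense holonomy. Under a general position hypothesis the second asymptotic holds in mean square.
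\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the universal cover of a closed negatively curved manifold, a ball of radius $t$ contains asymptotically a constant times $e^{ht}$ points of an orbit. The manifold has asymptotically $e^{ht}/ht$ primitive closed geodesics of length at most $t$. These theorems are due to Margulis \cite{Mar}, and Roblin \cite{Rob} extended them to infinite volume. Eskin--McMullen \cite{EMcM} counted orbits of lattices in symmetric spaces that need not be Riemannian.

For groups of infinite covolume in higher rank, the work of Quint \cite{Qui} and Sambarino \cite{Sam} has led to a counting theory for the Anosov subgroups of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. Carvajales \cite{Car} carried it over to the pseudo-Riemannian hyperbolic space $\hpq$.

We consider two problems that this theory does not reach. Informally, they are the following.

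\begin{itemize}
\item \textbf{Counting in $X_G$:} An Anosov group is defined by the linear growth of a gap between two consecutive singular values. Count its elements and its conjugacy classes according to the size of this gap.
\item \textbf{Counting in $\hpq$:} For a group acting properly on the whole of $\hpq$, count the orbit points in a large pseudo-ball and the closed space-like geodesics of the quotient.
\end{itemize}

The difficulty is the same in both. The quantity to be counted involves a singular value at which the group need not have a gap. It is therefore not described by a H\"older cocycle on the Gromov boundary.

\subsection{Main results in $X_G$}

Let $G$ be the group of real points of a connected semisimple algebraic group over $\rr$, and $X_G=G/K$ its Riemannian symmetric space. Fix a Cartan subspace $\liea$ and a set $\Pi$ of simple restricted roots. Let $\mu,\lambda:G\to\liea$ be the Cartan and Jordan projections, so that $\mu(g)$ is the vector-valued distance from the basepoint of $X_G$ to its image under $g$. We write $\omega_\alpha$ for a positive multiple of the fundamental weight of $\alpha\in\Pi$, fixed in Fact \ref{fact reps}.

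Let $\Theta\subset\Pi$ be non-empty. A finitely generated subgroup $\Gamma<G$, with word length $|\cdot|$, is \emph{$\Theta$-Anosov} if there are $c,C>0$ with $\alpha(\mu(\gamma))\geq c|\gamma|-C$ for all $\alpha\in\Theta$ and $\gamma\in\Gamma$.

\begin{dfn}
A linear form $\varphi=\sum_{\alpha\in\Pi}c_\alpha\omega_\alpha$ is \emph{admissible} if $c_\alpha\leq0$ for every $\alpha\notin\Theta$, and there are $c,C>0$ with $\varphi(\mu(\gamma))\geq c|\gamma|-C$ for all $\gamma\in\Gamma$.
\end{dfn}

Every root in $\Theta$ is admissible, because distinct simple roots have non-positive inner product. So are the Jacobian forms $(k+1)\omega_1-\omega_{k+1}$ of a projective Anosov subgroup of $\mathrm{SL}(d,\rr)$. We write $f\sim g$ when $f(t)/g(t)\to1$ as $t\to\infty$.

\begin{main}\label{teo A}
Let $\Gamma<G$ be Zariski dense and $\Theta$-Anosov, and let $\varphi$ be admissible, for instance a root in $\Theta$. There are positive constants $h=h_\varphi$ and $M$ such that
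\[
\#\{\gamma\in\Gamma:\ \varphi(\mu(\gamma))\leq t\}\sim\frac{e^{ht}}{M}.
\]
\end{main}

\begin{main}\label{teo B}
Assume in addition that $\Gamma$ is torsion free. Then
\[
\#\{[\gamma]\text{ primitive conjugacy class}:\ \varphi(\lambda(\gamma))\leq t\}\sim\frac{e^{ht}}{ht}.
\]
The same asymptotic holds if only loxodromic classes are counted.
\end{main}

Both follow from an equidistribution result, Theorem \ref{teo equi}.

\subsubsection{\textbf{Relation with the work of Sambarino and Kim--Zimmer}}

When $c_\alpha=0$ for all $\alpha\notin\Theta$, these theorems go back to Sambarino \cite{Sam}; see \cite[Appendix A]{Car} for general word hyperbolic groups. Finer results that depend on the $\Theta$-component of the Cartan or Jordan projection are due to Chow--Sarkar \cite{CS} and Edwards--Lee--Oh \cite{ELO,ELO2}. A simple root is of this type only when all its neighbours in the Dynkin diagram are Anosov too. Without that assumption, the critical exponents of roots and Jacobian forms were studied by Pozzetti--Sambarino--Wienhard \cite{PSW} and Stamatiou \cite{Sta}, but we know of no counting asymptotic for them.

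Kim--Zimmer \cite{KZ} recently developed Patterson--Sullivan theory on the full flag manifold for $\Theta$-Anosov groups, including measurable boundary maps and Bowen--Margulis--Sullivan measures. Section \ref{sec PS} overlaps with their work and we claim no novelty for it. We give proofs because we need a specific form of these results.

For products of independent random matrices, the analogue of Theorem \ref{teo equi} is a renewal theorem of Guivarc'h--Le Page \cite{GLP}. Transfer operators for cocycles over subshifts were studied in \cite{PP,MV} under a fiber bunching condition, which is not assumed here.

\subsection{Main results in $\hpq$}

Let $G=\mathrm{SO}(p,q)$ with $p\geq q\geq2$, and let $\hpq$ be the space of negative lines of $\rr^{p,q}$. We view $X_G$ as the space of negative definite $q$-planes and fix $\tau\in X_G$. Let $a_1(g)\geq\dots\geq a_q(g)\geq0$ be the logarithms of the $q$ largest singular values of $g$ for the Euclidean norm defined by $\tau$, and set $\omega:=a_1+\dots+a_q$.

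A finitely generated group $\Gamma<G$ is \emph{sharp} if $a_q(\gamma)\geq c|\gamma|-C$ for some $c,C>0$. Such a group acts properly on $\hpq$. Kassel--Tholozan \cite{KT} proved that every discrete group acting properly and cocompactly on $\hpq$ is sharp. A sharp group is word hyperbolic, and to each $x\in\bg$ it associates an isotropic $q$-plane $\xi(x)$, called a \emph{limit plane}. Define
\[
h:=\inf\Big\{u:\sum_{\gamma}e^{-ua_q(\gamma)}<\infty\Big\},\qquad
\theta:=\inf\Big\{u:\sum_{\gamma}e^{-\omega(\gamma)-ua_q(\gamma)}<\infty\Big\}.
\]
Thus $\theta\geq0$ exactly when the critical exponent of $\omega$ is at least one.

\begin{main}\label{teo C}
Let $\Gamma<\mathrm{SO}(p,q)$ be Zariski dense, sharp and torsion free. The number of primitive conjugacy classes of $\Gamma$ that translate some space-like geodesic of $\hpq$ by at most $t$ is asymptotic to $e^{ht}/ht$. If $\Gamma\backslash\hpq$ is compact, then $h>p+q-2$.
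\end{main}

For $o\in\hpq$ let $S^o\subset X_G$ be the set of $q$-planes containing $o$. Following \cite{Car}, set
\[
N_\Gamma(S^o,\tau,t):=\#\{\gamma\in\Gamma:\ d_{X_G}(\tau,\gamma\cdot S^o)\leq t\}.
\]
With the normalization of the metric used there, this counts the $\gamma$ for which $\gamma\cdot o$ lies in the pseudo-ball $B_t$ of Kassel--Kobayashi \cite{KK}.

\begin{main}\label{teo D}
Let $\Gamma<\mathrm{SO}(p,q)$ be Zariski dense and sharp, and set $s:=q+\theta$.
\begin{enumerate}
\item If $\theta\geq0$, there is a non-zero $\Gamma$-invariant Radon measure $m_\Gamma$ on $\hpq$ such that, for every continuous compactly supported function $f$,
\[
e^{-st}\int f(o)\,N_\Gamma(S^o,\tau,t)\,d\vol(o)\longrightarrow\int f\,dm_\Gamma .
\]
\item Suppose that $\theta>0$, and that either any three distinct limit planes are in direct sum or $2\theta>h$. Then $m_\Gamma$ has a density $D\in L^2_{\mathrm{loc}}$, and the functions $o\mapsto e^{-st}N_\Gamma(S^o,\tau,t)$ converge to $D$ in $L^2_{\mathrm{loc}}$.
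\item If $\Gamma\backslash\hpq$ is compact, then $\theta=p-2$. In particular \textup{(1)} holds with $s=p+q-2$.
\end{enumerate}
\end{main}

\begin{ex}
Compact quotients with Zariski dense holonomy exist for $\mathbb H^{2,1}$ \cite{Kob} and for $\mathbb H^{4,3}$ \cite{KaKo}.

For (2), take a Schottky subgroup of $\mathrm{SO}(n,1)$ of critical exponent $\delta>q$; these exist for large $n$. Let it act on $\rr^{n,1}\otimes\rr^q=\rr^{nq,q}$. Then $\theta=\delta-q>0$, and any three distinct limit planes are in direct sum. Both properties survive small deformations, because limit maps and the critical exponent of $\omega$ vary continuously \cite{GW,BCLS} and the action on triples is cocompact. Generic small deformations are Zariski dense.\fin
\end{ex}

\subsubsection{\textbf{Relation with the work of Kassel--Kobayashi and Carvajales}}

Kassel--Kobayashi \cite[Section 4]{KK} introduced this counting problem for sharp groups and proved exponential upper bounds. Kannaka \cite{Kan} showed that the growth can be much faster without sharpness.

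The asymptotic of \cite{Car} concerns projective Anosov groups and basepoints that are not orthogonal to any limit point. The element $\gamma$ then moves $o$ by about $a_1(\gamma)$, and the exponent is that of $a_1$. Theorem \ref{teo D} describes the opposite regime. The main contribution comes from elements for which $o$ almost misses the $q-1$ most expanded directions, and which move $o$ by only about $a_q(\gamma)$. This is why the exponent is given by a singular value function, like Falconer's \cite{Fal}.

We do not obtain an asymptotic at each individual basepoint, and we do not treat the case $\theta<0$.

\subsection{Outline of the proof}

\subsubsection*{\textbf{First step}}
We give $\gamma$ the weight $e^{-\psi(\mu(\gamma))}$, where $\psi$ is admissible with critical exponent one. The sign condition makes this weight submultiplicative along geodesics, and Patterson's construction \cite{Pat} yields a measure satisfying a shadow lemma. An argument modelled on Furstenberg's \cite{Fur} shows that typical elements have large gaps at all roots.

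\subsubsection*{\textbf{Second step}}
We follow the pattern of Feller's proof of the renewal theorem. Any limit of the weighted counting measures is quasi-invariant under left and right multiplication by $\Gamma$. Benoist's non-arithmeticity theorem forces it to be a product, and an exact identity determines its mass. No symbolic coding is used. Theorem \ref{teo B} then follows in the manner of \cite{Rob}.

\subsubsection*{\textbf{Third step}}
The basepoints that $\gamma$ sends into $B_t$ form a thin slab, and its volume is a weight of the above type. This gives Theorem \ref{teo D}(1). For (2) we run the second moment argument familiar from Marstrand's projection theorem, with the Anosov property providing the transversality of the slabs.

\subsection{Organization of the paper}

Section \ref{sec anosov} collects the facts we use on Anosov groups. Section \ref{sec PS} carries out the first step. Theorem \ref{teo A} is proved in Section \ref{sec orbit}, Theorem \ref{teo B} in Section \ref{sec periodic}, and Theorems \ref{teo C} and \ref{teo D} in Section \ref{sec hpq}.

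\section{Anosov groups and products of matrices}\label{sec anosov}

Until Section \ref{sec hpq}, the group $\Gamma<G$ is Zariski dense and $\Theta$-Anosov. The letters $c,C,R$ denote positive constants that may change from line to line.

\subsection{Reminders}

\begin{fact}[Tits, see {\cite[Chapter 6]{BQ}}]\label{fact reps}
For each $\alpha\in\Pi$ there is an irreducible algebraic representation $\rho_\alpha$ of $G$ on a Euclidean space $V_\alpha$, whose highest weight $\omega_\alpha$ is a positive multiple of the fundamental weight, with the following properties.
\begin{itemize}
\item The norm of $\rho_\alpha(g)$ is $e^{\omega_\alpha(\mu(g))}$, and the ratio of its two largest singular values is $e^{\alpha(\mu(g))}$.
\item The same holds for the moduli of the eigenvalues, with $\lambda$ in place of $\mu$.\fin
\end{itemize}
\end{fact}

An element $g$ is \emph{loxodromic} if every $\rho_\alpha(g)$ is proximal.

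\begin{fact}[Benoist \cite{Ben}, see also {\cite[Chapter 7]{BQ}}]\label{fact benoist}
The Jordan projections of the loxodromic elements of $\Gamma$ generate a dense subgroup of $\liea$.\fin
\end{fact}

Zariski density and irreducibility also give the following two properties.
\begin{itemize}
\item[(Z1)] Given non-zero linear maps $u_\alpha$ from $V_\alpha$ and $u'_\alpha$ to $V_\alpha$, the $g\in\Gamma$ such that $u_\alpha\rho_\alpha(g)u'_\alpha\neq0$ for all $\alpha\in\Pi$ form a Zariski dense set.
\item[(Z2)] No proper non-zero subspace of $V_\alpha$ has a finite $\Gamma$-orbit.
\end{itemize}

We regard lines in $V_\alpha$, $V_\alpha^*$ and $\mathrm{End}(V_\alpha)$ as elements of norm one, defined up to sign. For $\gamma\in\Gamma$ we write $\gamma_\alpha:=\rho_\alpha(\gamma)/\|\rho_\alpha(\gamma)\|$.

\begin{fact}[\cite{KLP,GGKW,BPS}]\label{fact anosov}
The group $\Gamma$ is word hyperbolic. For $\alpha\in\Theta$ there are continuous equivariant maps $\xi_\alpha:\bg\to\pp(V_\alpha)$ and $\eta_\alpha:\bg\to\pp(V_\alpha^*)$ such that:
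\begin{itemize}
\item $\eta_\alpha(y)$ vanishes on $\xi_\alpha(x)$ if and only if $x=y$;
\item if $\gamma\to x$ and $\gamma^{-1}\to y$, then $\gamma_\alpha\to\xi_\alpha(x)\otimes\eta_\alpha(y)$.\fin
\end{itemize}
\end{fact}

Being Zariski dense, $\Gamma$ is non-elementary. Let $\hat\Gamma:=\Gamma\cup\bg$ and let $(\cdot|\cdot)$ be the Gromov product at the identity $e$. The \emph{shadow} of $\gamma$ is
\[
O_R(\gamma):=\{x\in\bg:\ (\gamma^{-1}|\gamma^{-1}x)\leq R\}.
\]
If $O_R(\gamma)$ meets $O_R(\gamma')$ and $|\gamma|\leq|\gamma'|$, then $(\gamma^{-1}|\gamma^{-1}\gamma')$ is bounded in terms of $R$. A sequence $\gamma_n\to x\in\bg$ is \emph{conical} if $x\in O_R(\gamma_n)$ for some fixed $R$. In that case $\gamma_ng$ is conical too, for every $g\in\Gamma$.

\subsection{The space $\gb$}

We embed $\Gamma$ in $\hat\Gamma\times\prod_\alpha\pp(\mathrm{End}(V_\alpha))\times\hat\Gamma$ by $\gamma\mapsto(\gamma,(\gamma_\alpha),\gamma^{-1})$. A point of this product is written $b=(\pi(b),(b_\alpha),\check\pi(b))$.

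Let $\partial\gb$ be the set of $b$ such that $\pi(b),\check\pi(b)\in\bg$ and $b_\alpha=\xi_\alpha(\pi(b))\otimes\eta_\alpha(\check\pi(b))$ for all $\alpha\in\Theta$. By Fact \ref{fact anosov}, the space $\gb:=\Gamma\cup\partial\gb$ is compact. Left and right multiplication by elements of $\Gamma$ extend continuously to $\gb$.

Let $\RR\subset\partial\gb$ be the closed set where every $b_\alpha$ has rank one. Then $\RR=Y\times\check Y$, where
\[
Y:=\Big\{z=(x,(z_\alpha))\in\bg\times\prod_\alpha\pp(V_\alpha):\ z_\alpha=\xi_\alpha(x)\text{ for }\alpha\in\Theta\Big\}
\]
and $\check Y$ is defined in the same way with $V_\alpha^*$ and $\eta_\alpha$. We keep the names $\pi:Y\to\bg$ and $\check\pi:\check Y\to\bg$ for the projections.

Let $b$ lie in $\gb$ or $\check Y$, and $b'$ in $\gb$ or $Y$. If no product $b_\alpha b'_\alpha$ vanishes, define $\GG(b,b')\in\liea$ by
\[
\omega_\alpha(\GG(b,b')):=\log\|b_\alpha b'_\alpha\|\leq0 .
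\]
The map $\sigma(g,b'):=\mu(g)+\GG(g,b')$ is a continuous cocycle for the left action of $\Gamma$, and $\mu(g\gamma)=\mu(\gamma)+\sigma(g,\gamma)$.

\begin{lema}\label{lema align}
Let $\alpha\in\Theta$. On any set of pairs $(b,b')$, the number $\|b_\alpha b'_\alpha\|$ is bounded away from zero if and only if $(\check\pi(b)|\pi(b'))$ is bounded. Consequently, if $\varphi$ is admissible and $(g^{-1}|\pi(b'))\leq R$, then
\begin{equation}\label{eq super}
\varphi(\sigma(g,b'))\geq\varphi(\mu(g))-C_R\geq c|g|-C'_R .
\end{equation}
\end{lema}

\begin{proof}
The function $\|b_\alpha b'_\alpha\|$ is continuous on a compact space. By Fact \ref{fact anosov} it vanishes exactly when $\check\pi(b)=\pi(b')\in\bg$, which proves the first statement. In $\varphi(\GG(g,b'))=\sum c_\alpha\log\|g_\alpha b'_\alpha\|$, the terms with $\alpha\in\Theta$ are then bounded and the others are non-negative.
\end{proof}

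\section{Patterson--Sullivan probabilities}\label{sec PS}

Fix an admissible form $\psi=\sum c_\alpha\omega_\alpha$ and set
\[
w(\gamma):=e^{-\psi(\mu(\gamma))},\qquad \kk(b,b'):=e^{-\psi(\GG(b,b'))}=\prod_\alpha\|b_\alpha b'_\alpha\|^{-c_\alpha}.
\]
With the convention $0^0=1$, the product formula extends $\kk$ continuously to all pairs except those with $\check\pi(b)=\pi(b')\in\bg$. By Lemma \ref{lema align},
\begin{equation}\label{eq kbound}
\kk(b,b')\leq C_R\quad\text{whenever }(\check\pi(b)|\pi(b'))\leq R .
\end{equation}

Hence $W_n:=\sum_{|\gamma|=n}w(\gamma)$ satisfies $W_{n+n'}\leq CW_nW_{n'}$, so $\frac1n\log W_n$ converges. We assume that $\psi$ is \emph{critical}, meaning that the limit is zero. By Fekete's lemma $CW_n\geq1$ for all $n$, so $\sum w(\gamma)=\infty$.

Let $\tilde\nu$ be a weak limit, as $\varepsilon\to0^+$, of the probabilities on $\gb$ proportional to $\sum w(\gamma)e^{-\varepsilon|\gamma|}\delta_\gamma$. It is supported on $\partial\gb$. For $g\in\Gamma$ and bounded Borel $\phi$ it satisfies
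\begin{equation}\label{eq conformal}
\int\phi\,d\tilde\nu=w(g)\int\phi(gb)\,\kk(g,b)\,d\tilde\nu(b).
\end{equation}
Let $\nu_\infty:=\pi_*\tilde\nu$.

\subsection{Shadows}

The finite set in the next proof is used as in Abels--Margulis--Soifer \cite{AMS}.

\begin{lema}\label{lema shadow}
There is $R_0$ such that, for all $R\geq R_0$ and $\gamma\in\Gamma$,
\[
C_R^{-1}w(\gamma)\leq\nu_\infty(O_R(\gamma))\leq C_Rw(\gamma).
\]
\end{lema}

\begin{proof}
The upper bound follows from (\ref{eq kbound}) and (\ref{eq conformal}).

By (Z1) and compactness there are $\varepsilon>0$ and a finite set $F\subset\Gamma$ such that, for all $b,b'\in\gb$, some $f\in F$ satisfies $\|b_\alpha f_\alpha b'_\alpha\|\geq\varepsilon$ for all $\alpha$. Let $E$ be the set of $b'\in\partial\gb$ with $\|\gamma_\alpha b'_\alpha\|\geq\varepsilon$ for all $\alpha$. The sets $f^{-1}E$, for $f\in F$, cover $\partial\gb$. So $\tilde\nu(E)\geq c$ by (\ref{eq conformal}), with $c$ independent of $\gamma$.

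On $E$ we have $\kk(\gamma,\cdot)\geq c$, and Lemma \ref{lema align} gives $R_0$ with $\pi(\gamma E)\subset O_{R_0}(\gamma)$. Now apply (\ref{eq conformal}) with $g=\gamma$.
\end{proof}

Balls of a visual metric on $\bg$ are comparable to shadows, and $w$ changes by a bounded factor under multiplication by a generator. So $\nu_\infty$ is doubling and the Lebesgue differentiation theorem applies \cite[Theorem 1.8]{Hei}. For a bounded Borel function $u$, almost every $x$ is a \emph{Lebesgue point}: for every conical sequence $\gamma_n\to x$ and every $R$,
\begin{equation}\label{eq lebesgue}
\frac1{w(\gamma_n)}\int_{O_R(\gamma_n)}|u-u(x)|\,d\nu_\infty\longrightarrow0 .
\end{equation}
Note that if $\gamma_n^{-1}\to y$ and $A\subset\bg\setminus\{y\}$ is compact, then $\gamma_nA\subset O_R(\gamma_n)$ for a fixed $R$.

\subsection{Proximality}

\begin{lema}\label{lema proper}
For every $\alpha\in\Pi$ and every proper subspace $W\subset V_\alpha$, the set $E_W:=\{b:\operatorname{Im}b_\alpha\subset W\}$ is $\tilde\nu$-null.
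\end{lema}

\begin{proof}
Suppose not, and take a counterexample $W$ of minimal dimension. Sets $E_{W'}$ for distinct subspaces of this dimension have null intersections. So for each $\delta>0$ only finitely many of them have mass at least $\delta$.

Let $u$ be the density of $\pi_*(\tilde\nu|_{E_W})$ with respect to $\nu_\infty$. Take a Lebesgue point $x$ with $u(x)>0$ and a conical sequence $\gamma_n\to x$. Fix $g\in\Gamma$. For large $n$, Lemma \ref{lema shadow}, (\ref{eq lebesgue}), (\ref{eq conformal}) and (\ref{eq kbound}) give
\[
c\,u(x)\,w(\gamma_ng)\leq\tilde\nu\big(E_W\cap\pi^{-1}O_{R_0}(\gamma_ng)\big)\leq C\,w(\gamma_ng)\,\tilde\nu\big(E_{g^{-1}\gamma_n^{-1}W}\big),
\]
with $c$ and $C$ independent of $g$.

The case $g=e$ shows that $\gamma_n^{-1}W$ equals a fixed subspace $W'$ along a subsequence. Then $\tilde\nu(E_{g^{-1}W'})\geq cu(x)/C$ for all $g$. So $W'$ has a finite orbit, contradicting (Z2).
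\end{proof}

In particular, for each $b\in\gb$ we have $b_\alpha b'_\alpha\neq0$ for all $\alpha$ and almost every $b'$, and $\nu_\infty$ has no atoms.

\begin{prop}\label{prop dirac}
There is a Borel section $\zeta:\bg\to Y$ of $\pi$ with the following properties.
\begin{enumerate}
\item For almost every $x$, all limit points in $\gb$ of conical sequences $\gamma_n\to x$ lie in $\{\zeta(x)\}\times\check Y$.
\item Almost every $b$ lies in $\{\zeta(\pi(b))\}\times\check Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\alpha$. For non-zero $T\in\mathrm{End}(V_\alpha)$ let $P(T):=TT^*/\operatorname{tr}(TT^*)$. Let $u(x)$ be the conditional expectation of $P(b_\alpha)$ given $\pi(b)=x$, and let $x$ be a Lebesgue point of $u$.

Call $b\in\partial\gb$ \emph{good} if, for every compact $A\subset\bg\setminus\{\check\pi(b)\}$,
\begin{equation}\label{eq good}
\int_{\pi^{-1}A}\big(P(b_\alpha b'_\alpha)-u(x)\big)\,\kk(b,b')\,d\tilde\nu(b')=0 .
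\end{equation}
By Lemma \ref{lema proper} and dominated convergence, this integral is continuous at $b$ as a function on $\gb$. So good points form a closed set. At $\gamma_n\in\Gamma$ the integral equals $w(\gamma_n)^{-1}\int_{\gamma_nA}(u-u(x))\,d\nu_\infty$. By (\ref{eq lebesgue}), every limit $b$ of a conical sequence tending to $x$ is good. So is $bg$, for every $g\in\Gamma$.

Fix such a $b$. Let $g\in\Gamma$ be loxodromic, so that $g^j$ converges to a point $r\in\RR$. Suppose that $b_\beta r_\beta\neq0$ for all $\beta\in\Pi$. Then $bg^j$ converges to a good point whose $\alpha$-component has rank one and image $b_\alpha(\operatorname{Im}r_\alpha)$. By (\ref{eq good}), $u(x)$ is the orthogonal projector onto this line.

By (Z1) the same applies to the conjugates of $g$ by a Zariski dense set of elements. The corresponding lines $\operatorname{Im}r_\alpha$ span $V_\alpha$. Hence $b_\alpha$ has rank one and the same image as $u(x)$. We define $\zeta(x)_\alpha$ to be this image, which proves (1).

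A rank one projector is an extreme point among non-negative matrices of trace one. So $P(b_\alpha)=u(\pi(b))$ almost everywhere, which is (2).
\end{proof}

Let $\nu:=\zeta_*\nu_\infty$. This is the projection of $\tilde\nu$ to $Y$, so it satisfies (\ref{eq conformal}) and Lemma \ref{lema proper}. Exchanging left and right, that is, replacing $\gamma$ by $\gamma^{-1}$ and $V_\alpha$ by its dual, gives a probability $\check\nu$ on $\check Y$ with the symmetric properties.

\subsection{Cuts}

A set $A\subset\Gamma$ is an \emph{$N$-cut} if each point of $\bg$ lies in at most $N$ of the shadows $O_{R_0}(\gamma)$, $\gamma\in A$.

\begin{lema}\label{lema cuts}
Every $N$-cut $A$ satisfies $\sum_{\gamma\in A}w(\gamma)\leq CN$. If $A_n$ are $N$-cuts with $\min_{A_n}|\gamma|\to\infty$ and $S\subset\gb$ is closed, then
\[
\limsup_{n\to\infty}\sum_{\gamma\in A_n\cap S}w(\gamma)\leq CN\,\nu\big(\mathrm{pr}_Y(S\cap\RR)\big).
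\]
The symmetric statement holds for $\check\nu$ when the inverses of the elements form cuts.
\end{lema}

\begin{proof}
By Lemma \ref{lema shadow}, the sum is at most
\[
C\int\#\{\gamma\in A_n\cap S:\ x\in O_{R_0}(\gamma)\}\,d\nu_\infty(x),
\]
and the integrand is at most $N$. If it is non-zero for infinitely many $n$, then $S$ contains a conical sequence tending to $x$. For almost every such $x$, Proposition \ref{prop dirac} gives $\zeta(x)\in\mathrm{pr}_Y(S\cap\RR)$. We conclude by Fatou's lemma.
\end{proof}

\section{Distribution of the orbit with respect to $\varphi$}\label{sec orbit}

We keep $\psi$ as above and fix a second admissible form $\varphi$. Consider the following measures on $\gb\times\rr$:
\[
m_t:=\sum_{\gamma\in\Gamma}w(\gamma)\,\delta_\gamma\otimes\delta_{\varphi(\mu(\gamma))-t}.
\]

The shells $\{t\leq\varphi(\mu(\gamma))<t+1\}$ are $N$-cuts, with $N$ independent of $t$. Indeed, suppose that two elements $\gamma$ and $\gamma g$ of a shell have intersecting shadows, with $|\gamma|\leq|\gamma g|$. Then $(\gamma^{-1}|g)$ is bounded, and (\ref{eq super}) gives $\varphi(\mu(\gamma g))\geq\varphi(\mu(\gamma))+\varphi(\mu(g))-C$. So $|g|$ is bounded. By Lemma \ref{lema cuts},
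\begin{equation}\label{eq shell}
m_t(\gb\times[r,r+1])\leq C\quad\text{for all }t,r\in\rr .
\end{equation}

\subsection{The flow space}

Let $\mathscr U:=\{(y,z,r)\in\bg\times Y\times\rr:\ y\neq\pi(z)\}$, with the action
\[
\gamma\cdot(y,z,r):=\big(\gamma y,\gamma z,r+\varphi(\sigma(\gamma,z))\big).
\]

\begin{lema}
This action is proper and cocompact.
\end{lema}

\begin{proof}
Let $(g_n)_{n\in\mathbb Z}$ be a geodesic in $\Gamma$ from $y$ to $\pi(z)$, and let $r_n$ be the last coordinate of $g_n^{-1}\cdot(y,z,r)$. For $j\geq0$,
\[
r_n-r_{n+j}=\varphi\big(\sigma(g_n^{-1}g_{n+j},g_{n+j}^{-1}z)\big).
\]
By (\ref{eq super}) this lies between $cj-C$ and $Cj$. Hence $|r_n|\leq C$ for some $n$, which gives cocompactness.

If a point and its image under $\gamma$ lie in a given compact set, then $e$ and $\gamma^{-1}$ are near points $g_n$ and $g_{n'}$ with $r_n$ and $r_{n'}$ bounded. So $|n-n'|$ and $|\gamma|$ are bounded.
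\end{proof}

We can therefore fix a continuous compactly supported $\beta:\mathscr U\to[0,1]$ whose translates under $\Gamma$ sum to one. Set
\[
\bar\beta(y,z):=\int_\rr\beta(y,z,r)\,dr,\qquad
\mm:=\iint\bar\beta(\check\pi(\check z),z)\,\kk(\check z,z)\,d\nu(z)\,d\check\nu(\check z),
\]
with $\bar\beta(y,z):=0$ when $y=\pi(z)$. The number $\mm$ is finite by (\ref{eq kbound}). It plays the role of the total mass of the Bowen--Margulis measure.

\begin{teo}\label{teo equi}
One has $\mm>0$, and $m_t\to\mm^{-1}\,\nu\otimes\check\nu\otimes dr$ on $C_c^*(\gb\times\rr)$ as $t\to\infty$.
\end{teo}

\subsection{Invariant functions}

\begin{prop}\label{prop rigid}
Let $F:Y\times\rr\to\rr$ be bounded, Borel and uniformly Lipschitz in $r$. Suppose that
\[
F\big(gz,r+\varphi(\sigma(g,z))\big)=F(z,r)
\]
for $\nu$-almost every $z$ and all $g\in\Gamma$ and $r\in\rr$. Then $F$ is constant almost everywhere.
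\end{prop}

\begin{proof}
Let $x$ satisfy Proposition \ref{prop dirac}(1) and be a Lebesgue point of $F(\zeta(\cdot),r)$ for all rational $r$. Put $f:=F(\zeta(x),\cdot)$, and take a conical sequence $\gamma_n\to x$ converging in $\gb$ to a point $(\zeta(x),\check z)$.

For compact $A\subset\bg\setminus\{\check\pi(\check z)\}$ and rational $r$, (\ref{eq conformal}) and (\ref{eq lebesgue}) give
\[
\int_{\pi^{-1}A}|F(\gamma_nz,r)-f(r)|\,\kk(\gamma_n,z)\,d\nu(z)\longrightarrow0 .
\]
By Lemma \ref{lema proper}, $\kk(\gamma_n,z)\to\kk(\check z,z)>0$ for almost every $z$. Passing to a subsequence and using the Lipschitz property, we get
\begin{equation}\label{eq blowup}
F(\gamma_nz,r)\longrightarrow f(r)\quad\text{for almost every $z$ and all $r$.}
\end{equation}

Invariance gives $F(\gamma_nz,r)=F(\gamma_ngz,r+d_n)$, where
\[
d_n=\varphi\big(\sigma(g,z)+\GG(\gamma_n,gz)-\GG(\gamma_n,z)\big).
\]
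In the limit, the number
\[
d(g,z):=\varphi\big(\sigma(g,z)+\GG(\check z,gz)-\GG(\check z,z)\big)
\]
is a period of $f$ for almost every $z$. The periods form a closed group, so this holds at every $z\in\operatorname{supp}\nu$ where $d(g,z)$ is defined.

Let $g\in\Gamma$ be loxodromic and let $z_g\in Y$ be its attracting point. By Lemma \ref{lema proper}, $g^jz\to z_g$ for almost every $z$, so $z_g\in\operatorname{supp}\nu$. By (Z1) we may replace $g$ by a conjugate for which $\GG(\check z,z_g)$ is defined. Then $d(g,z_g)=\varphi(\lambda(g))$. By Fact \ref{fact benoist} the periods of $f$ are dense in $\rr$, so $f$ is constant.

This holds for almost every $x$, so $F$ does not depend on $r$. Now $F(\gamma_nz)=F(z)$, and (\ref{eq blowup}) shows that $F$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{teo equi}}

By (\ref{eq shell}) it suffices to identify the limit $m$ of a convergent sequence $m_{t_n}$ with $t_n\to\infty$.

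\subsubsection*{\textbf{The limit is a product}}
Lemma \ref{lema cuts}, applied to shells, shows that $m$ is supported on $\RR\times\rr$. It also shows that the projection to $Y$ of its restriction to $\RR\times[r,r+1]$ is at most $C\nu$.

Fix $\phi\in C(\check Y)$ and $\chi\in C^1_c(\rr)$. The projection to $Y$ of the measure $\phi(\check z)\chi(r'-r)\,dm(z,\check z,r')$ is then of the form $F(z,r)\,d\nu(z)$. Here $F$ is bounded, and can be chosen uniformly Lipschitz in $r$.

Reindexing the sum that defines $m_t$ gives, for $g\in\Gamma$ and $\Phi\in C_c(\gb\times\rr)$,
\[
\int\Phi\,dm_t=\int\Phi\big(gb,r+\varphi(\sigma(g,b))\big)\,e^{-\psi(\sigma(g,b))}\,dm_t(b,r).
\]
The same identity holds for $m$. Apply it to $\Phi=\phi(\check z)\int\Psi(z,r)\chi(r'-r)\,dr$, with $\Psi\in C_c(Y\times\rr)$, and compare with (\ref{eq conformal}). We find that $F$ satisfies the invariance of Proposition \ref{prop rigid}, so $F$ is constant.

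Hence $m=\nu\otimes m'\otimes dr$ for some measure $m'$ on $\check Y$. Exchanging left and right, we obtain $m=\kappa\,\nu\otimes\check\nu\otimes dr$ for some $\kappa\in[0,\infty)$.

\subsubsection*{\textbf{The constant}}
Fix $y\in\bg$ and a continuous $\phi:\hat\Gamma\to[0,1]$ that vanishes near $y$ and has $\int\phi\,d\nu_\infty>0$. Multiply the identity $\sum_\gamma\beta(\gamma^{-1}\cdot(y,z,t))=1$ by $\phi(\pi(z))$, integrate, and apply (\ref{eq conformal}) to each term. This gives
\begin{equation}\label{eq exact}
\int\phi\,d\nu_\infty=\int\Sigma_t(z)\,d\nu(z),
\end{equation}
where, writing $x=\pi(z)$,
\[
\Sigma_t(z):=\sum_\gamma w(\gamma)\,\kk(\gamma,z)\,\phi(\gamma x)\,\beta\big(\gamma^{-1}y,z,t-\varphi(\sigma(\gamma,z))\big).
\]

Let $A_t(z)$ be the set of $\gamma$ that give a non-zero term, and let $t$ be large. For such $\gamma$ we have $\varphi(\sigma(\gamma,z))=t+O(1)$, so $|\gamma|\geq ct$. Both $e$ and $\gamma$ are at bounded distance from a geodesic joining $y$ to $\gamma x$. So one of $(\gamma^{-1}|x)$ and $(\gamma|\gamma x)$ is at most a uniform constant $R$. The second case is impossible, because (\ref{eq super}) would give $\varphi(\sigma(\gamma,z))=-\varphi(\sigma(\gamma^{-1},\gamma z))\leq C$. Thus $(\gamma^{-1}|x)\leq R$, and each term is at most $Cw(\gamma)$.

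The inverses of the elements of $A_t(z)$ form an $N$-cut, uniformly in $t$ and $z$. Indeed, let $\gamma,g\gamma\in A_t(z)$ have inverses with intersecting shadows, and $|\gamma|\leq|g\gamma|$. Then $(g^{-1}|\gamma)$ is bounded while $(\gamma|\gamma x)$ is large, so $(g^{-1}|\gamma x)$ is bounded. Since $\varphi(\sigma(g,\gamma z))=O(1)$, (\ref{eq super}) bounds $|g|$.

By Lemma \ref{lema cuts}, $\Sigma_t(z)\leq C$. By the same lemma, the terms with $\min_\alpha\|\gamma_\alpha z_\alpha\|\leq\varepsilon$ contribute in the limit at most
\[
C\,\check\nu\{\check z:\ \min_\alpha|\check z_\alpha(z_\alpha)|\leq\varepsilon\}.
\]
This tends to zero with $\varepsilon$, by Lemma \ref{lema proper}.

Remove these terms with a continuous cutoff. What remains is the integral against $m_t$ of a continuous compactly supported function on $\gb\times\rr$. Indeed, when $\gamma\to b\in\partial\gb$ within the support of this function, we have $\gamma x\to\pi(b)\neq y$ and $\gamma^{-1}y\to\check\pi(b)$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain for every $z$
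\[
\Sigma_{t_n}(z)\longrightarrow\kappa\int\phi\,d\nu_\infty\int\bar\beta(\check\pi(\check z),z)\,\kk(\check z,z)\,d\check\nu(\check z).
\]
Dominated convergence in (\ref{eq exact}) gives $\kappa\mm=1$.\qed

\subsection{Proof of Theorem \ref{teo A}}

We use Theorem \ref{teo equi} in the following form. It follows from the portmanteau theorem, with (\ref{eq shell}) controlling the tail $r\to-\infty$.

\begin{cor}\label{cor equi}
Write $r_t(\gamma):=\varphi(\mu(\gamma))-t$. Let $\Phi_t:\Gamma\to\rr$ satisfy $|\Phi_t|\leq Ce^{\varepsilon r_t}\one_{r_t\leq C}$ for some $\varepsilon>0$. Suppose that, for almost every $(b,r)\in\RR\times\rr$, one has $\Phi_t(\gamma)\to\Phi(b,r)$ when $t\to\infty$ and $(\gamma,r_t(\gamma))\to(b,r)$. Then
\[
\sum_\gamma w(\gamma)\Phi_t(\gamma)\longrightarrow\frac1\mm\int\Phi\,d\nu\,d\check\nu\,dr .
\]
\end{cor}

Let $h$ be the critical exponent of the series $\sum e^{-u\varphi(\mu(\gamma))}$. It is positive and finite, because $\varphi(\mu(\gamma))$ is comparable to $|\gamma|$ and $\Gamma$ is non-elementary. For the same reason $\psi:=h\varphi$ is critical. Corollary \ref{cor equi} with $\Phi_t=e^{hr_t}\one_{r_t\leq0}$ gives Theorem \ref{teo A}, with $M=h\mm$.\qed

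\section{Distribution of periodic orbits}\label{sec periodic}

Here $\Gamma$ is torsion free and $\psi=h\varphi$. Write $\ell(\gamma):=\varphi(\lambda(\gamma))$. Since $\lambda(\gamma)=\lim\mu(\gamma^n)/n$, this number is comparable to the stable word length of $\gamma$. For $\gamma\neq e$, let $\gamma_\pm\in\bg$ be its fixed points and $\gamma_0$ its primitive root, which generates its centralizer.

If $(\gamma_-|\gamma_+)\leq R$, then
\begin{equation}\label{eq mulambda}
\varphi(\mu(\gamma))\leq\ell(\gamma)+C_R .
\end{equation}
Indeed, $\omega_\alpha(\mu(\gamma)-\lambda(\gamma))$ is non-negative for all $\alpha$. For $\alpha\in\Theta$ it equals $-\log\|\gamma_\alpha\xi_\alpha(\gamma_+)\|$, which is bounded by Lemma \ref{lema align}.

Every non-trivial conjugacy class has a representative with $(\gamma_-|\gamma_+)\leq R$, for a fixed $R$. By Theorem \ref{teo A} there are $O(e^{ht})$ classes with $\ell\leq t$.

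\begin{proof}[Proof of Theorem \ref{teo B}]
For almost every $(z,\check z)\in\RR$, no $\check z_\alpha(z_\alpha)$ vanishes. Suppose that $\gamma$ tends to such a point. Each $\gamma_\alpha$ then tends to a rank one matrix that is not nilpotent. So $\gamma$ is eventually loxodromic, and
\[
z_\gamma\to z,\qquad\gamma_-\to\check\pi(\check z),\qquad\lambda(\gamma)-\mu(\gamma)\to\GG(\check z,z).
\]

Apply Corollary \ref{cor equi} to $\Phi_t(\gamma)=e^{hr_t(\gamma)}\bar\beta(\gamma_-,z_\gamma)\one_{\ell(\gamma)\leq t}$, extended by zero to non-loxodromic elements. The required bound is (\ref{eq mulambda}). As $\int e^{hr}\one_{r+\varphi(\GG)\leq0}\,dr=\kk/h$, we get
\[
e^{-ht}\sum_{\gamma\text{ loxodromic},\ \ell(\gamma)\leq t}\bar\beta(\gamma_-,z_\gamma)\longrightarrow\frac1h .
\]

The element $\gamma_0$ acts on the line $\{(\gamma_-,z_\gamma)\}\times\rr$ by the translation of length $\ell(\gamma_0)$. Since the translates of $\beta$ sum to one, the conjugacy class of $\gamma$ contributes exactly $\ell(\gamma_0)$ to the sum. Non-primitive classes have $\ell(\gamma_0)\leq t/2$, so they contribute $O(te^{ht/2})$ in total. Hence
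\[
\sum_{[\gamma]\text{ primitive, loxodromic},\ \ell(\gamma)\leq t}\ell(\gamma)\sim\frac{e^{ht}}h .
\]
For each $\varepsilon>0$ there are only $O(e^{(1-\varepsilon)ht})$ classes with $\ell\leq(1-\varepsilon)t$. So the number of primitive loxodromic classes with $\ell\leq t$ is asymptotic to $e^{ht}/ht$.

It remains to bound the other classes. Corollary \ref{cor equi}, now with $\Phi=0$, shows that there are $o(e^{ht})$ non-loxodromic elements with $(\gamma_-|\gamma_+)\leq R$ and $\ell(\gamma)\leq t$. A primitive class with $\ell\geq t/2$ has at least $ct$ representatives with $(\gamma_-|\gamma_+)\leq R$. They are obtained by conjugating by the vertices of a segment of an axis that is shorter than the stable length. So there are $o(e^{ht}/t)$ primitive non-loxodromic classes with $\ell\leq t$.
\end{proof}

\section{Counting in $\hpq$}\label{sec hpq}

From now on $G=\mathrm{SO}(p,q)$ and $\Gamma$ is Zariski dense and sharp.

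\subsection{Sharp groups}

If $p>q$, then $a_q$ is a simple root and $\Gamma$ is Anosov for it. We may take $\omega_i=a_1+\dots+a_i$, so that $\omega=\omega_q$ and $a_q=\omega_q-\omega_{q-1}$.

If $p=q$, the last coordinate of $\mu(g)$ is $\pm a_q(g)$. By Kassel \cite[Theorem 1.2]{Kas}, the sign is the same for all but finitely many $\gamma\in\Gamma$. After conjugating in $\mathrm O(q,q)$ we may assume it is positive, and the finitely many exceptions do not affect what follows. Then $\Gamma$ is Anosov for the root $a_{q-1}+a_q$. In terms of the half-spin weights $\omega_\pm=a_1+\dots+a_{q-1}\pm a_q$, we have $\omega=\omega_+$ and $a_q=(\omega_+-\omega_-)/2$.

In both cases $\varphi:=a_q$ is admissible. If $\theta\geq0$, then $\psi:=\omega+\theta a_q$ is admissible, and it is critical by the definition of $\theta$.

Fact \ref{fact anosov} reads as follows here. When $\gamma\to x$, the maps $e^{-\omega(\gamma)}\Lambda^q\gamma$ accumulate on rank one maps with image $\Lambda^q\xi(x)$. For $x\neq y$, the sum $\xi(x)+\xi(y)$ is direct and has signature $(q,q)$.

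We work on the double cover $\hhat:=\{v:\langle v,v\rangle_{p,q}=-1\}$. The polar decomposition \cite[Section 3]{Car} gives $\|v\|^2=\cosh(2d_{X_G}(\tau,S^{[v]}))$. As $\frac12\log\cosh 2t=t-\frac12\log2+o(1)$, it suffices to prove Theorem \ref{teo D} for
\[
N(v,t):=\#\{\gamma\in\Gamma:\ \|\gamma v\|\leq e^t\}.
\]
Fix a continuous compactly supported function $f\geq0$ on $\hhat$.

\subsection{The first moment}

Choose orthonormal coordinates $v=(u,v_0,u')\in\rr^q\times\rr^{p-q}\times\rr^q$ in which $\langle v,v\rangle_{p,q}=2u\cdot u'+|v_0|^2$. Write $\gamma=l'\exp(a)\,l$ with $l,l'\in K$, where $\exp(a)$ multiplies $u_i$ by $e^{a_i}$ and $u'_i$ by $e^{-a_i}$.

On $\hhat$ the coordinate $u$ does not vanish and $v\mapsto u$ is a submersion. So the image of $f\,d\vol$ under $v\mapsto u(lv)$ is $f_l(u)\,du$, where $f_l(u)$ is continuous in $(l,u)$ and supported in $c\leq|u|\leq C$. On the support of $f$,
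\[
\|\gamma v\|^2=\sum_ie^{2a_i}u_i(lv)^2+O(1).
\]

Let $I_t(\gamma):=\int f\,\one_{\|\gamma v\|\leq e^t}\,d\vol$ and $r:=a_q-t$. Then $I_t(\gamma)=0$ unless $r\leq C$. The substitution $u_i=e^{t-a_i}y_i$, for $i<q$, gives
\begin{equation}\label{eq slab}
I_t(\gamma)=e^{(q-1)t-\omega(\gamma)+a_q(\gamma)}J_t(\gamma),
\end{equation}
where $J_t(\gamma)$ lies between two integrals of the form
\[
\int f_l\big(e^{t-a_1}y_1,\dots,e^{t-a_{q-1}}y_{q-1},u_q\big)\,\one\big[\,|y|^2+e^{2r}u_q^2\leq1+O(e^{-2t})\big]\,dy\,du_q .
\]
In particular $J_t$ is uniformly bounded for $t\geq0$.

\begin{proof}[Proof of Theorem \ref{teo D}(1)]
By (\ref{eq slab}), $e^{-st}I_t(\gamma)=w(\gamma)e^{(\theta+1)r}J_t(\gamma)$.

Suppose that $\gamma$ tends to $(z,\check z)\in\RR$ and that $r$ converges. All simple roots of $\mu(\gamma)$ tend to infinity, so $e^{t-a_i}\to0$ for $i<q$. Moreover $l$ converges, modulo the centralizer of $\liea$ in $K$, to a class $l(\check z)$ determined by $\check z$. Therefore
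\[
J_t(\gamma)\longrightarrow\int f_{l(\check z)}(0,u_q)\,V(e^ru_q)\,du_q ,
\]
where $V(a)$ is the volume of $\{y\in\rr^{q-1}:|y|^2\leq1-a^2\}$.

We apply Corollary \ref{cor equi} and integrate in $r$. This gives
\[
e^{-st}\int f\,N(\cdot,t)\,d\vol\longrightarrow\frac1\mm\int_0^1a^\theta V(a)\,da\ \iint f_{l(\check z)}(0,u_q)\,|u_q|^{-\theta-1}\,du_q\,d\check\nu(\check z).
\]
The right side defines a Radon measure. It is non-zero because $\{u_1=\dots=u_{q-1}=0\}$ meets $\hhat$. It is $\Gamma$-invariant because $N(\cdot,t)$ is.
\end{proof}

\begin{rem}
The formula shows that $m_\Gamma$ is an average of smooth measures on the degenerate totally geodesic submanifolds $\pp(F^\perp)\cap\hpq$, where $F$ is a $\check\nu$-random hyperplane in a limit plane.\fin
\end{rem}

\begin{proof}[Proof of Theorem \ref{teo D}(3)]
Choose $f$ so that its translates under $\Gamma$ sum to one. Then $\sum_\gamma I_t(\gamma)=\vol\{\|v\|\leq e^t\}$. In polar coordinates the volume density is $\sinh^{p-1}\cosh^{q-1}$, so this sum is comparable to $e^{(p+q-2)t}$.

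Suppose that $\theta<0$, and pick $u\in(-1,0)$ with $u>\theta$. By (\ref{eq slab}),
\[
\sum_\gamma I_t(\gamma)\leq Ce^{(q+u)t}\sum_\gamma e^{-\omega(\gamma)-ua_q(\gamma)}=O(e^{(q+u)t}).
\]
This is impossible because $p\geq2$. So $\theta\geq0$ and (1) applies. The limit measure is non-zero and invariant, so it gives $f$ a positive integral. Hence $s=p+q-2$.
\end{proof}

\subsection{Proof of Theorem \ref{teo C}}

An element translates a space-like geodesic by $\ell>0$ exactly when the two endpoints are eigenlines, with eigenvalues of moduli $e^{\pm\ell}$. So $\ell$ is at least $\varphi(\lambda(\gamma))$, the smallest positive logarithm of the modulus of an eigenvalue.

If $\gamma$ is loxodromic, the eigenvalues of moduli $e^{\pm\varphi(\lambda(\gamma))}$ are simple, hence real. Their eigenlines span a plane of signature $(1,1)$, so this value of $\ell$ is attained. The asymptotic now follows from Theorem \ref{teo B}.

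Suppose that the quotient is compact, so that $\theta\geq0$ and $s=p+q-2$. We have
\[
\sum_{t\leq a_q(\gamma)\leq t+1}e^{-sa_q(\gamma)}=\sum_{t\leq a_q(\gamma)\leq t+1}w(\gamma)\,e^{\omega(\gamma)-qa_q(\gamma)}.
\]
The function $\omega-qa_q$ is non-negative and tends to infinity as $\gamma$ approaches $\RR$. By Theorem \ref{teo equi} the right side tends to infinity. If $h\leq s$, Theorem \ref{teo A} would make the left side bounded. Hence $h>s$.\qed

\subsection{The second moment}

Assume the hypotheses of Theorem \ref{teo D}(2). Put $\epsilon:=1$ if any three distinct limit planes are in direct sum, and $\epsilon:=0$ otherwise. In both cases
\begin{equation}\label{eq converge}
\sum_\gamma e^{-\epsilon\omega(\gamma)-2\theta a_q(\gamma)}<\infty .
\end{equation}
Define
\[
I_{t_1,t_2}(\gamma_1,\gamma_2):=\int f\,\one_{\|\gamma_1v\|\leq e^{t_1}}\one_{\|\gamma_2v\|\leq e^{t_2}}\,d\vol .
\]

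Given $\gamma_1$ and $\gamma_2$, write $\gamma_j=g_jg_0$, where $g_0^{-1}$ is a center of the triangle with vertices $e$, $\gamma_1^{-1}$ and $\gamma_2^{-1}$. The pairwise Gromov products of $g_0$, $g_1^{-1}$ and $g_2^{-1}$ are then uniformly bounded, and $|g_0|=(\gamma_1^{-1}|\gamma_2^{-1})+O(1)$.

\begin{lema}\label{lema pairs}
One has $I_{t_1,t_2}(\gamma_1,\gamma_2)\leq Ce^{q(t_1+t_2)-\omega(g_1)-\omega(g_2)-\epsilon\omega(g_0)}$.
\end{lema}

\begin{proof}
Let $E\subset\operatorname{supp}f$ be the set where both inequalities hold. The set $[1,2]\cdot E$ lies in a fixed ball of $\rr^{p+q}$, and its Lebesgue measure is at least $c\,I_{t_1,t_2}(\gamma_1,\gamma_2)$.

Let $\phi_1,\phi_2$ be decomposable unit $q$-vectors, and write $\phi_j$ as the product of orthonormal vectors $e_{j,i}$. On $[1,2]\cdot E$, the linear forms $\langle\cdot,\gamma_j^{-1}e_{j,i}\rangle_{p,q}$ are bounded by $2e^{t_j}$. Hence
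\[
I_{t_1,t_2}(\gamma_1,\gamma_2)\leq Ce^{q(t_1+t_2)}\big/\|\gamma_1^{-1}\phi_1\wedge\gamma_2^{-1}\phi_2\| .
\]

For a multivector $\phi$, the quantity $Q(\phi):=|\langle\phi,\phi\rangle_{p,q}|^{1/2}$ is $G$-invariant and at most $\|\phi\|$. Wedging with a third decomposable unit $q$-vector $\phi_0$ does not increase the norm. Applying $g_0$, we see that the denominator is at least each of
\[
Q(g_1^{-1}\phi_1\wedge g_2^{-1}\phi_2)\quad\text{and}\quad Q(g_1^{-1}\phi_1\wedge g_2^{-1}\phi_2\wedge g_0\phi_0).
\]
We claim that, for suitable $\phi_j$, the first is at least $ce^{\omega(g_1)+\omega(g_2)}$, and that if $\epsilon=1$ the second can be made at least $ce^{\omega(g_1)+\omega(g_2)+\omega(g_0)}$.

Otherwise, take a sequence along which the claim fails with $c\to0$. We may assume that each of $g_1^{-1}$, $g_2^{-1}$ and $g_0$ either is constant or tends to a point of $\bg$. These boundary points are distinct, because the Gromov products are bounded. For a divergent sequence, the normalized map on $\Lambda^q$ subconverges to a non-zero map onto the line of the corresponding limit plane. A constant element can send a decomposable unit vector to the line of any limit plane we choose.

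So, in the limit, the normalized quantities become $Q$ of a non-zero multivector representing the sum of two, respectively three, distinct limit planes. The sum of two has signature $(q,q)$, so its orthogonal complement is positive definite. A direct sum of three is therefore non-degenerate as well. In both cases $Q\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo D}(2)]
We show that
\begin{equation}\label{eq second}
e^{-s(t_1+t_2)}\int f\,N(\cdot,t_1)N(\cdot,t_2)\,d\vol=e^{-s(t_1+t_2)}\sum_{\gamma_1,\gamma_2}I_{t_1,t_2}(\gamma_1,\gamma_2)
\end{equation}
has a finite limit as $t_1,t_2\to\infty$. Then $e^{-st}N(\cdot,t)$ is Cauchy in $L^2(f\,d\vol)$, and by (1) its limit is the density of the limit measure.

A non-zero term has $a_q(\gamma_j)\leq t_j+C$. By (\ref{eq super}), $a_q(g_j)\leq t_j-a_q(g_0)+C$. Since $\theta>0$, (\ref{eq shell}) gives
\[
\sum_{a_q(g)\leq T}e^{-\omega(g)}\leq Ce^{\theta T}.
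\]
By Lemma \ref{lema pairs}, the pairs with a given $g_0$ contribute at most $Ce^{-\epsilon\omega(g_0)-2\theta a_q(g_0)}$ to (\ref{eq second}). By (\ref{eq converge}), the pairs with $(\gamma_1^{-1}|\gamma_2^{-1})\geq n$ contribute an amount that tends to zero as $n\to\infty$, uniformly in $t_1$ and $t_2$.

It thus suffices to prove convergence after multiplying each term by a continuous function of $(\gamma_1^{-1},\gamma_2^{-1})\in\hat\Gamma^2$ that vanishes near the diagonal of $\bg$. For the remaining pairs $g_0$ is bounded. Put $r_j:=a_q(\gamma_j)-t_j$. By Lemma \ref{lema pairs}, the term is at most $Cw(\gamma_1)w(\gamma_2)e^{\theta(r_1+r_2)}$, and it vanishes unless $r_1,r_2\leq C$.

Let $\gamma_j\to(z_j,\check z_j)\in\RR$ with $\check\pi(\check z_1)\neq\check\pi(\check z_2)$, and let $r_1$ and $r_2$ converge. Put $l_j:=l(\check z_j)$. Distinct limit planes intersect trivially, so the $2q-2$ linear forms $v\mapsto u_i(l_jv)$, for $i<q$ and $j=1,2$, are independent. At a common zero $v\in\hhat$ they vanish on the line $\rr v$, which is complementary to $T_v\hhat$. They therefore define a submersion of $\hhat$ near their zero set $Z$.

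We make the substitution of (\ref{eq slab}) in both sets of variables. The term, divided by $w(\gamma_1)w(\gamma_2)$, converges to
\[
e^{(\theta+1)(r_1+r_2)}\int_Zf(v)\,V\big(e^{r_1}u_q(l_1v)\big)\,V\big(e^{r_2}u_q(l_2v)\big)\,d\vol_Z(v),
\]
where $\vol_Z$ is the measure induced on $Z$ by the submersion. By Theorem \ref{teo equi} the measures $m_{t_1}\otimes m_{t_2}$ converge. The argument of Corollary \ref{cor equi}, applied to these product measures, gives the convergence of the sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

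\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

\bibitem{Car} L. Carvajales, \emph{Counting problems for special-orthogonal Anosov representations}, arXiv:1812.00738.

\bibitem{CS} M. Chow and P. Sarkar, \emph{Exponential prime orbit theorems for Anosov subgroups}, arXiv:2408.11274.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023).

\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Cartan projections and the geometry of counting in higher rank}, arXiv:2611.20668.

\bibitem{EMcM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993).

\bibitem{Fal} K. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).

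\bibitem{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem{GLP} Y. Guivarc'h and \'E. Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, arXiv:1204.6004.

\bibitem{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{Kan} K. Kannaka, \emph{Counting orbits of certain infinitely generated non-sharp discontinuous groups for the anti-de Sitter space}, arXiv:1907.09303.

\bibitem{KaKo} K. Kannaka and T. Kobayashi, \emph{Deformations of standard locally homogeneous spaces}, preprint, 2025.

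\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).

\bibitem{Kas} F. Kassel, \emph{Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory 18 (2008).

\bibitem{KK} F. Kassel and T. Kobayashi, \emph{Poincar\'e series for non-Riemannian locally symmetric spaces}, Adv. Math. 287 (2016).

\bibitem{KT} F. Kassel and N. Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.

\bibitem{KZ} D. M. Kim and A. Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.

\bibitem{Kob} T. Kobayashi, \emph{Deformation of compact Clifford--Klein forms of indefinite-Riemannian homogeneous manifolds}, Math. Ann. 310 (1998).

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

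\bibitem{Mar} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{MV} R. Mohammadpour and P. Varandas, \emph{Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications}, arXiv:2508.05771.

\bibitem{PP} K. Park and M. Piraino, \emph{Transfer operators and limit laws for typical cocycles}, arXiv:2007.02349.

\bibitem{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem{PSW} B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Anosov representations with Lipschitz limit set}, arXiv:1910.06627.

\bibitem{Qui} J.-F. Quint, \emph{Groupes de Schottky et comptage}, Ann. Inst. Fourier 55 (2005).

\bibitem{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Sam} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014).

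\bibitem{Sta} G. Stamatiou, \emph{The critical exponent of the Falconer functional for Anosov representations}, arXiv:2608.17912.

\end{thebibliography}

\end{document}
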